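\documentclass{amsart}
\usepackage{amssymb}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\P{{\mathbf P}}
\def\L{{\mathbf L}}
\def\U{{\mathbf U}}
\def\G{{\mathbf G}}
\def\Sz{\mathbf{Sz}}
\def\OO{{\mathcal O}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\LL{{\mathcal L}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\GSp{\mathrm{GSp}}
\def\Sp{\mathrm{Sp}}
\def\SL{\mathrm{SL}}
\def\dlog{\operatorname{dlog}}
\def\eps{\varepsilon}
\def\ba{\bar\alpha}
\def\bW{\overline W}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\title[Monodromy and Steinberg representations]{Monodromy of hyperelliptic jacobians and Steinberg representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

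\begin{document}
\maketitle

\section{Introduction}

In \cite{Z1} Zarhin showed that in characteristic zero the jacobian $J$ of the curve
$$C_f:y^2=f(x)$$
has geometric endomorphism ring $\Z$ in two situations: when $\deg f=2^m+1\ge 9$ and $\Gal(f)$ contains $\L_2(2^m)$, and when $\deg f=q^2+1$ and $\Gal(f)$ is the Suzuki group $\Sz(q)$. He later added the unitary groups $\U_3(2^m)$ \cite{Z2} and dealt with positive characteristic \cite{Z3}. For all three series $J[2]$ is the Steinberg module, and it is {\sl very simple}: the only Galois-stable unital subalgebras of $\End_{\F_2}(J[2])$ are the scalars and the whole algebra.

A stronger conclusion would be that the $\ell$-adic Galois images of $J$ are open in $\GSp_{2g}(\Z_\ell)$, where $g=\dim J$. Zarhin obtained it in \cite{Z4} for symmetric and alternating groups, for $\mathrm M_{11}$ and $\mathrm M_{12}$, and for $\L_d(q)\neq\L_4(3)$ with $d\ge3$ and $q$ odd. By his classification \cite{Z5} and Serre's theorem for odd $g$ \cite{SerreV}, the only very simple cases left over are the three Steinberg series. Here group theory alone cannot give the answer. Let $q=2^m$ with $m\ge 3$ odd, and let $\Z_q$ be the ring of Witt vectors of $\F_q$. The tensor product of the $m$ conjugates of the standard representation of $\SL_2(\Z_q)$ is symplectic, is defined over $\Z_2$, and reduces to the Steinberg module. The same is true for the preimage of $\Sz(q)$ in $\Sp_4(\Z_q)$. Spin groups provide further small lifts.

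We use the curve itself to exclude such lifts. In characteristic zero we prove that the Galois images are always open for $\Sz(q)$ and $\U_3(q)$. For $\L_2(2^m)$ we prove it unless most of the roots of $f$ reproduce the configuration $\P^1(\F_{2^m})$ at every place above $2$. This never happens for a polynomial over $\Q$ with group $\L_2(2^m)$. Some exception is needed, because a family found by Bouchet, Hanselman, Pieper and Schiavone \cite{BHPS} gives counterexamples for $\L_2(8)$.

The new ingredient is Theorem \ref{HT}, which is valid for every $f$ of odd degree. It says that, modulo the reduction of the $2$-adic Hodge--Tate filtration, the Weierstrass points of a smallest cluster of roots lie on a rational curve of low degree. Its proof rests on Coleman's description of Hodge--Tate periods by logarithmic derivatives \cite{Coleman}. If the monodromy group is small, this rational curve produces another one that passes through too many points of the ovoid or unital on which $\Gal(f)$ acts.

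The results are stated in \S\ref{main}. In \S\ref{sHT} we study the Hodge--Tate filtration, and \S\ref{sSt} collects what we need about the three series of groups. In \S\ref{sSmall} we show that a small monodromy group is of tensor type or of spin type. These types are treated in \S\S\ref{sTensor}--\ref{sSz}, and the proofs are finished in \S\ref{sEnd}.

\section{Main results}\label{main}

Let $K$ be a field finitely generated over $\Q$ and $f\in K[x]$ a separable polynomial of degree $n\ge5$. We write $J$ for the jacobian of $C_f$ and $g$ for its dimension.

\begin{defn}
We say that $J$ has {\sl maximal monodromy} if, for every prime $\ell$, the image of the absolute Galois group of $K$ acting on $T_\ell(J)$ is open in $\GSp_{2g}(\Z_\ell)$.
\end{defn}

\begin{thm}\label{A}
Let $q=2^m$. Then $J$ has maximal monodromy in each of the following cases:
\begin{enumerate}
\item[(i)] $m\ge3$ is odd, $n=q^2+1$, and $\Gal(f)$ has a subgroup isomorphic to $\Sz(q)$;
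\item[(ii)] $m\ge2$, $n=q^3+1$, and $\Gal(f)$ has a subgroup isomorphic to $\U_3(q)$;
\item[(iii)] $m\ge4$ is a power of $2$, $n=q+1$, and $\Gal(f)$ has a subgroup isomorphic to $\L_2(q)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
Let $K$ be a number field, $q=2^m\ge8$ and $n=q+1$. Suppose that $\Gal(f)$ has a subgroup $H\cong\L_2(q)$, with fixed field $K'$. Let $\alpha\mapsto P_\alpha$ be an $H$-equivariant bijection from the roots of $f$ to $\P^1(\F_q)$. Then $J$ has maximal monodromy unless both of the following conditions hold.
\begin{enumerate}
\item[(a)] Every prime of $K'$ above $2$ has residue degree over $\F_2$ divisible by $m$.
\item[(b)] For every embedding $\bar K\subset\bar\Q_2$ there are an integer $i\ge 0$ and a set of more than $3q/4$ roots such that the cross-ratio of any four of them reduces to the $2^i$th power of the cross-ratio of the corresponding points $P_\alpha$.
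\end{enumerate}
In particular, the monodromy is maximal if $\Gal(f)\cong\L_2(q)$ and $m\nmid[K:\Q]$.
\end{thm}

\begin{cor}\label{C}
Let $f\in\Q[x]$ be separable of degree $n\ge5$, and suppose that the Galois module $J[2]$ is very simple. Then $J$ has maximal monodromy, except possibly when $2g=2^m$, $\Gal(f)\cong\mathrm{P\Gamma L}_2(\F_{2^m})$ and $m$ is not a power of $2$.
\end{cor}

\begin{rem}
Maximal monodromy implies that $\End(J)=\Z$. It also implies that the Mumford--Tate group is $\GSp_{2g}$, so the Mumford--Tate conjecture holds for $J$. All Hodge and Tate classes on all powers of $J$ are then generated by divisor classes (see \cite{Z4}). Finally, the adelic Galois image is open in $\GSp_{2g}(\hat\Z)$ \cite{SerreV,CM}.
\end{rem}

\begin{rem}
The exception in Theorem \ref{B} and Corollary \ref{C} does occur for $m=3$ (Example \ref{mumford}). We do not know whether it occurs for some $m\ge5$. Our method gives nothing in positive characteristic. Only Corollary \ref{C} uses the classification of finite simple groups.
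\end{rem}

\section{Points of order $2$ and the Hodge--Tate decomposition}\label{sHT}

Let $\C_2$ be the completion of $\bar\Q_2$, let $O$ be its ring of integers, and let $k=\bar\F_2$ be its residue field. In this section $f$ is a separable polynomial of odd degree $n=2g+1\ge3$ over a finite extension of $\Q_2$, which we enlarge whenever convenient.

Put $T=T_2(J)$ and $V=J[2]\otimes k$. For a root $\alpha$ let $e_\alpha\in J[2]$ be the class of $(\alpha,0)-\infty$. The $e_\alpha$ span $V$, and their only relation is $\sum e_\alpha=0$. The Weil pairing, written additively, satisfies $\langle e_\alpha,e_\beta\rangle=1$ for $\alpha\ne\beta$.

There is a Hodge--Tate decomposition
$$T\otimes\C_2=W\oplus W',\qquad W\cong\C_2(1)^g,\quad W'\cong\C_2^g,$$
and there is no nonzero equivariant linear map between distinct Tate twists of $\C_2$ \cite{Tate,Fontaine}. In particular $W$ is Lagrangian. Let $\bW\subset V$ be the reduction of $W\cap(T\otimes O)$. It is a Lagrangian subspace.

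Take a closed disc of the smallest radius containing at least two roots. Let $S$ be the set of roots in it and $N=\#S$. After an affine change of $x$ and a rescaling of $y$, the disc is $O$ and
$$f=\prod_{\alpha\in S}(x-\alpha)\prod_{\alpha\notin S}(1-x/\alpha),\qquad \bar f=\prod_{\alpha\in S}(x-\ba),$$
where the $\ba\in k$ are distinct. In characteristic $2$ the derivative of a polynomial is a square, so $\bar f'=s^2$ with $s\in k[x]$ and $s(\ba)\neq0$.

\begin{thm}\label{HT}
For each $w\in\bW$ there is $p_w\in k[x]$ of degree at most $(N-1)/2$ such that
$$\langle w,e_\alpha\rangle=p_w(\ba)/s(\ba)\qquad\text{for all }\alpha\in S.$$
\end{thm}

\begin{proof}
{\bf Step 1. Some absolute values.} Let $z\in\P^1(k)$ be a root of $s$, or the point $\infty$ if $N$ is even. In the first case put $u=x-b$ for a lift $b$ of $z$, and $y_1=y$. In the second put $u=1/x$ and $y_1=u^{N/2}y$. The form $\dlog\bar f=s^2dx/\bar f$ has even order $2j\ge0$ at $z$. Therefore
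$$y_1^2=A^2+uB^2+R,$$
where $A,B\in O[u]$, $\bar A(0)\ne0$, $\bar B$ has order $j$ at $0$, and $R\in O[u,u^{-1}]$ reduces to zero.

Choose $\rho\in\C_2$ with $|\rho|<1$ sufficiently close to $1$, and $\lambda$ with $\lambda^2=\rho^{2j+1}$. Thus $|2|<|\lambda|<1$. Put $t=u/\rho$ and extend the Gauss norm of $\C_2(t)$ to an absolute value $|\cdot|_\rho$ on $\C_2(C_f)$. Then $(y_1/A)^2=1+\lambda^2h$, where $h\in\C_2(t)$ reduces to a nonzero multiple of $t^{2j+1}$. Writing $y_1/A=1+\lambda Y$ we get
$$Y^2+(2/\lambda)Y=h.$$
Since $\bar h$ is not a square in $k(t)$, we have $|a+a'Y|_\rho=\max(|a|_\rho,|a'|_\rho)$ for $a,a'\in\C_2(t)$. Differentiating the equation gives $|dY/dt|_\rho=|\lambda/2|>1$. For a differential $\eta$ put $|\eta|_\rho=|\eta/dt|_\rho$. As $d/dt$ does not increase the Gauss norm,
\begin{equation}\label{dlog}
|\dlog\psi|_\rho\le|\lambda/2|\qquad\text{for all }\psi\in\C_2(C_f)^*.
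\end{equation}

{\bf Step 2. The period map.} We follow \cite{Coleman}, but need no assumption on the reduction. For an affine point $P=(x_0,y_0)$ put
$$\nu_P=\frac{y+y_0\kappa}{x-x_0}\,\frac{dx}{2y},$$
where $\kappa=1$ if $|x_0|\le1$ and $\kappa=(x/x_0)^g$ otherwise. Its only poles are simple ones at $P$ and $\infty$, with residues $1$ and $-1$. We have $|x-x_0|_\rho\ge|\rho|\max(1,|x_0|)$ and $|y_0|\le\max(1,|x_0|)^{g+1/2}$. So $|\nu_P|_\rho$ is bounded independently of $P$. Put $\nu_\infty=0$ and extend $\nu$ additively to divisors.

Let $\xi=(\xi_i)\in T$. Represent $\xi_i\in J[2^i]$ by a divisor $D_i$, and let $h_i$ have divisor $2^iD_i$. The differentials
$$\eta_i=\dlog h_i-2^i\nu_{D_i}$$
are holomorphic. Since $h_{i+1}/h_i$ is a $2^i$th power, \eqref{dlog} shows that the $\eta_i$ converge to some $\theta(\xi)\in H^0(C_f,\Omega^1)\otimes\C_2$ with
\begin{equation}\label{theta}
|\theta(\xi)-\dlog h_1|_\rho\le|\lambda|.
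\end{equation}
The limit does not depend on $z$ and $\rho$, because all norms on a finite-dimensional space are equivalent. It does not depend on the $D_i$, because another choice multiplies $h_i$ by a $2^i$th power. Hence $\theta$ is additive and Galois-equivariant. It is bounded, so it is $\Z_2$-linear. Its $\C_2$-linear extension must vanish on $W\cong\C_2(1)^g$.

{\bf Step 3.} Lift the $e_\alpha$ to $\tilde e_\alpha\in T$ with sum zero. Since $n$ is odd, $w$ has a lift $\sum c_\alpha\tilde e_\alpha\in W$ with $c_\alpha\in O$ and $\sum c_\alpha=0$. Then $\langle w,e_\alpha\rangle=\bar c_\alpha$. For $\xi=\tilde e_\alpha$ we may take $h_1=x-\alpha$. So by \eqref{theta} the form $\omega=\sum c_\alpha\dlog(x-\alpha)$ satisfies $|\omega|_\rho\le|\rho|^{j+1/2}$. Its reduction is
$$\bar\omega=\sum_{\alpha\in S}\frac{\bar c_\alpha\,dx}{x-\ba}=\frac{P\,dx}{\bar f},\qquad \deg P\le N-1.$$
We may assume $P\neq0$. If $\bar\omega$ has order $i$ at $z$, then $|\omega|_\rho=|\rho|^{i+1}$ for $|\rho|$ close to $1$. Hence $i\ge j$.

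Applying this at the roots of $s$, we find $P=p_ws$ for a polynomial $p_w$. If $N$ is odd, then $\deg s=(N-1)/2$, so $\deg p_w\le(N-1)/2$. If $N$ is even, the inequality at $\infty$ reads $N-2-\deg P\ge N/2-1-\deg s$, so $\deg p_w\le N/2-1$. Finally $\bar c_\alpha=P(\ba)/\bar f'(\ba)=p_w(\ba)/s(\ba)$.
\end{proof}

By a {\sl polynomial vector} we mean a polynomial in $x$ with coefficients in a $k$-vector space.

\begin{cor}\label{Phi}
After removing at most one root from $S$, we still have $N=\#S\ge2$, and there is a polynomial vector $\Phi$ in $V/\bW$ of degree $D<N/2$ with the following property. For each $\alpha\in S$, the vector $\Phi(\ba)$ is nonzero and is a multiple of the image of $e_\alpha$.
\end{cor}

\begin{proof}
The polynomial $p_w$ is unique, hence linear in $w$. Identify $V/\bW$ with the dual of $\bW$, and let $\Phi(x)$ be the functional $w\mapsto p_w(x)$. Then $\Phi(\ba)$ is the image of $s(\ba)e_\alpha$. Since $\bW$ is isotropic, it contains at most one $e_\alpha$. If it contains one with $\alpha\in S$, then $\Phi$ is nonconstant, so $N\ge3$. In that case remove $\alpha$ and divide $\Phi$ by $x-\ba$.
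\end{proof}

\section{Steinberg representations}\label{sSt}

From now on $q=2^m$, and $H$ is one of the simple groups $\L_2(q)$ $(m\ge3)$, $\Sz(q)$ $(m\ge3$ odd$)$, $\U_3(q)$ $(m\ge2)$. Put $r=m$, $2m$, $3m$ respectively, and $n=2^r+1$. We recall some standard facts; see \cite{Z1,Z2,Steinberg}.

Every proper subgroup of $H$ has index at least $n$. A faithful action on $n$ points is the usual doubly transitive one. The stabilizer of a point $\alpha$ contains a Sylow $2$-subgroup $U_\alpha$, which permutes the other points simply transitively.

Let $M$ be the natural module $k^2$ of $\L_2(q)$, the natural module $k^4$ of $\Sz(q)$, or the adjoint module $\mathfrak{sl}_3(k)$ of $\U_3(q)$. Choose coordinates in which $H$ acts by matrices over $\F_q$. We write $F$ for the operation of squaring all coordinates, of vectors and of polynomial vectors alike. For $i\in\Z/m$ let $M_i$ be the $i$th Frobenius twist of $M$, and for $I\subset\Z/m$ put $M_I=\bigotimes_{i\in I}M_i$.

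By Steinberg's tensor product theorem the $M_I$ are irreducible and pairwise non-isomorphic. They exhaust the self-dual irreducible representations of $H$ over $k$. They also exhaust the irreducible projective representations whose dimension is a power of $2$. The product $M_I\otimes M_{I'}$ is irreducible only if $I\cap I'=\emptyset$.

If $\deg f=n$ and $\Gal(f)=H$, then $V=J[2]\otimes k$ is the Steinberg module $M_{\Z/m}$. The group $U_\alpha$ fixes a unique point $P_\alpha\in\P(M)$, and these $n$ points are distinct. The $e_\beta$ with $\beta\ne\alpha$ form a basis of $V$, so $ke_\alpha$ is the only $U_\alpha$-fixed line in $V$. Consequently
\begin{equation}\label{pure}
ke_\alpha=\bigotimes_{i\in\Z/m}F^iP_\alpha.
\end{equation}
For $\L_2(q)$ the $P_\alpha$ form $\P^1(\F_q)$, and we put $Q(x_0,x_1)=x_0x_1$. For $\U_3(q)$ they are the rank one matrices $u\otimes u^*$, where $u$ runs over the $\F_{q^2}$-points of the Hermitian curve and $u^*$ is the Hermitian dual of $u$.

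For $\Sz(q)$ we use the description of Tits \cite{Tits}. Put $Q=x_0x_3+x_1x_2$ and give $M$ the associated symplectic form. By a {\sl line} of $\P(M)$ we always mean an isotropic one. Its Pl\"ucker coordinates $(p_{01},p_{02},p_{13},p_{23};p_{03})$ satisfy $p_{12}=p_{03}$ and $p_{01}p_{23}+p_{02}p_{13}=p_{03}^2$. Define a map $\tau$ taking lines to points and points to lines by
$$\tau(p)=(p_{01},p_{02},p_{13},p_{23}),\qquad \tau(x)=(x_0^2,x_1^2,x_2^2,x_3^2;Q(x)).$$
It is injective, it preserves incidence and non-incidence, and $\tau^2=F$. A point or line $X$ is {\sl absolute} if it is incident with $\tau^mX$. The group $\Sz(q)$ commutes with $\tau^m$, and the $P_\alpha$ are the absolute $\F_q$-points. The lines $\tau^mP_\alpha$ are absolute and pairwise disjoint. Write $q=2q_0^2$. Absolute points are defined by equations of degree $2q_0+1$, and absolute lines by equations of degree $q_0+1$.

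\begin{lem}\label{suz}
Let $H=\Sz(q)$ and consider points and lines of $\P(M)$ over $k(x)$.
\begin{enumerate}
\item[(a)] A point is in the image of $\tau$ if and only if $Q$ has square value on it. A line is in the image of $\tau$ if and only if all values of $Q$ on it are squares.
\item[(b)] Every absolute point and every absolute line is constant.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first claim is clear. For the second we may assume by symmetry that $p_{01}=1$. The line is then spanned by $(1,0,p_{03},p_{13})$ and $(0,1,p_{02},p_{03})$, on which $Q$ equals $p_{13}$ and $p_{02}$. Both conditions say that these two elements are squares.

(b) Applying $\tau^m$, it suffices to treat a point. Moving it by $H$, we may assume that it is $(1,x_1,x_2,x_3)$. With $R=(x_3+x_1x_2)^{q_0}$, the incidence conditions are
$$x_2=R+x_1^{2q_0+1},\qquad x_3=x_2^{2q_0}+x_1R.$$
They give $x_3+x_1x_2=x_2^{2q_0}+x_1^{2q_0+2}$, and then
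$$x_2^q+x_2=x_1^{2q_0(q_0+1)}+x_1^{2q_0+1}.$$
So the equation $Y^2+Y=x_1^{2q_0+1}+x_1^{q_0+1}$ has a solution in $k(x)$. It defines a curve of genus $q_0>0$, so $x_1$ is constant. Then $x_2$ and $x_3$ are constant too.
\end{proof}

\begin{lem}\label{curve}
Let $\phi:\P^1\to\P(M)$ be a morphism of degree $t\ge1$. Suppose that, for some $i$, its image contains more than $3qt/4$ of the points $F^iP_\alpha$. Then $H=\L_2(q)$ and $t=1$.
\end{lem}

\begin{proof}
Conjugating by an automorphism of $k$, we may assume $i=0$. For $\L_2(q)$ the inequality $3qt/4<q+1$ gives $t=1$. For $\Sz(q)$ we have $2q_0+1\le3q/4$. So $\phi$ satisfies the equations of absolute points identically, contrary to Lemma \ref{suz}(b).

For $\U_3(q)$ the $2\times2$ minors of $\phi$ vanish identically. So $\phi=u\otimes u'$ with two nonconstant maps $u,u':\P^1\to\P^2$, one of which has degree at most $t/2$. That map sends more than $3qt/4\ge(q+1)t/2$ points into a smooth plane curve of degree $q+1$. It therefore maps $\P^1$ onto this curve of positive genus, which is impossible.
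\end{proof}

For $H=\L_2(q)$ put $\ell_{\alpha,i}=F^iP_\alpha$, and for $H=\Sz(q)$ put $\ell_{\alpha,i}=\tau^mF^iP_\alpha$. In both cases $\ell_{\alpha,i}$ is a $U_\alpha$-stable Lagrangian subspace of $M_i$ containing $F^iP_\alpha$.

\section{Small monodromy groups}\label{sSmall}

In \S\S\ref{sSmall}--\ref{sSz} we assume that $K$ is a number field, $\deg f=n$ and $\Gal(f)=H$. Let $\Gamma\subset\GSp(T)$ be the $2$-adic Galois image and $\G$ its Zariski closure. Fix an embedding $\bar K\subset\bar\Q_2$. It determines $W$ and $\bW$, and we choose $S,N,\Phi,D$ as in Corollary \ref{Phi}.

\begin{thm}\label{small}
If $\G\ne\GSp_{2g}$, then one of the following holds.
\begin{enumerate}
\item[(T)] There are an odd divisor $d\ge3$ of $m$ and a coset $I_0$ of $d\Z/m\Z$, with complement $I$, such that $\bW=W_0\otimes M_I$ for a subspace $W_0\subset M_{I_0}$.
\item[(S)] We have $H\ne\U_3(q)$, $r\ge5$ and $r\equiv1,2\pmod4$. The space $V$ is a half-spin module of a nondegenerate quadratic space $\Sigma$ of dimension $2r+2$ over $k$, and $\bW$ is the kernel of Clifford multiplication by a singular vector $v\ne0$. There are a nonsingular vector $z$, orthogonal to $v$ if $r$ is even, and a symplectic isomorphism of $\Sigma'=z^\perp/kz$ with the orthogonal sum $\bigoplus_{i\in\Z/m}M_i$. Each $e_\alpha$ is the pure spinor of a maximal totally singular subspace $L_\alpha$, and $L_\alpha\cap z^\perp$ maps isomorphically onto $\ell_\alpha=\bigoplus_i\ell_{\alpha,i}$.
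\end{enumerate}
\end{thm}

\begin{proof}
We know that $\End(J)=\Z$ \cite{Z1,Z2}. By Faltings \cite{Faltings}, $\G^\circ$ is reductive and absolutely irreducible. Hence $T\otimes\bar\Q_2=V_1\otimes\dots\otimes V_d$, with one factor for each simple factor of $\G^\circ$. The Hodge--Tate cocharacter $\mu$, which has weight $1$ on $W$ and weight $0$ on $W'$, takes values in $\G^\circ_{\C_2}$ \cite{SerreHT}.

{\bf Step 1. Suppose $d>1$.} Let $A_j\subset\End(V)$ be the reduction of the ring of those elements of $\End(V_j)$ that are integral with respect to $T$. It is an algebra of dimension $(\dim V_j)^2$. The group $H$ permutes the $A_j$, and it normalizes each of them because $d<n$. By \cite[Lemma 7.4]{Z1}, $V$ is a semisimple $A_j$-module, and it is isotypic because $H$ has no proper subgroup of index dividing $2g$. So the $A_j$ are commuting matrix algebras. They decompose $V$ into a tensor product of projective representations of $H$. By \S\ref{sSt}, $A_j=\End(M_{I_j})$ for a partition $\{I_j\}$ of $\Z/m$.

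A Frobenius element of $\Gal(\bar\Q_2/\Q_2)$, acting on coefficients, permutes the algebras $\End(V_j)$ and translates the $I_j$ by $1$. So the $I_j$ are the cosets of $d\Z/m\Z$, and the $V_j$ are Galois conjugate. They are therefore all symplectic or all orthogonal. Their product is symplectic, so $d$ is odd. Since $\mu$ has only two weights, it is nonscalar on only one factor. Thus $\bW$ is stable under all but one of the $A_j$, which is (T).

{\bf Step 2. Suppose $d=1$.} By Pink \cite[Corollary 5.11]{Pink}, the simple factors of $\G^\circ$ are classical and act with minuscule highest weights. The symplectic representations of this kind are the standard one of $C_g$, middle exterior powers in type $A$, the spin representation of $B_r$ for $r\equiv1,2\pmod 4$, and the half-spin representations of $D_{r+1}$ for $r\equiv1\pmod4$. The first gives $\G=\GSp_{2g}$. The second is excluded, since $\binom{2j}{j}$ is not a power of $2$ for $j\ge2$. As $r\ge3$, we have a spin or half-spin representation with $r\ge5$.

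No outer automorphism preserves this representation. So every element of $\Gamma$ is a unit scalar times an element of the spin group. The elements so obtained form a compact subgroup of the spin group over a finite extension of $\Q_2$. After a further finite extension, such a subgroup lies in the integral points of a split reductive model (\cite[Lemma 2.4]{Larsen}, \cite[Proposition 8]{SerreP}). The spin lattice of that model is $\Gamma$-stable. It is homothetic to the lattice generated by $T$, because $V$ is irreducible.

In type $B_r$, view the model as the stabilizer of a vector $z$ of unit norm in the split group of type $D_{r+1}$. In both types, reduction makes $V$ a half-spin module of a space $\Sigma$ of dimension $2r+2$. Since $H$ is perfect, it acts through $\mathrm{Spin}(\Sigma)(k)=\Omega(\Sigma)$.

The weights of $V$ have the form $\frac12(\pm\epsilon_1\pm\epsilon_2\pm\cdots)$. In rank at least $5$, a cocharacter with two or more nonzero coordinates takes at least three values on them. So $\mu$ has just one nonzero coordinate, and $W$ is the kernel of Clifford multiplication by a singular vector, orthogonal to $z$ in type $B_r$. Scale this vector to be primitive and let $v$ be its reduction. Then $\bW\subset\ker v$, and both spaces have dimension $g$.

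{\bf Step 3.} Being irreducible on $V$, the group $H$ lies in no proper parabolic subgroup. So it stabilizes no nonzero totally singular subspace of $\Sigma$. Suppose that the type is $D_{r+1}$. A minimal submodule of $\Sigma$ is then either nondegenerate or spanned by a nonsingular vector. A proper nondegenerate submodule would split the half-spin module. And $\Sigma$ is not irreducible, because its dimension $2r+2\equiv4\pmod8$ exceeds $4$ and so is not a power of $2$. Thus in both types $H$ fixes a nonsingular vector $z$.

The stabilizer of $z$ in $\Omega(\Sigma)$ maps bijectively onto $\Sp(\Sigma')$, and $V$ is its spin module. Again $H$ lies in no proper parabolic subgroup. So $\Sigma'$ is an orthogonal sum of irreducible symplectic modules, each of the form $M_I$, and $V$ is the tensor product of their spin modules.

No summand has an invariant nondegenerate quadratic form, for its spin module would then split into half-spin modules. A tensor product of two symplectic spaces has such a form. So does $\mathfrak{sl}_3(k)$, namely the second coefficient of the characteristic polynomial. Hence $H\ne\U_3(q)$ and each summand is some $M_i$. No $M_i$ occurs twice, since a tensor square is reducible. Counting dimensions gives $\Sigma'=\bigoplus M_i$.

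Finally, the map $L\mapsto L\cap z^\perp$ identifies the maximal totally singular subspaces in the family attached to $V$ with the Lagrangians of $\Sigma'$. The pure spinor corresponding to $\ell_\alpha$ is fixed by $U_\alpha$, so it is proportional to $e_\alpha$.
\end{proof}

\section{Tensor products}\label{sTensor}

We shall use the following observation repeatedly. If two polynomial vectors of degrees $t,t'$ are linearly dependent at $\ba$ for all $\alpha\in S$, then either they are proportional over $k(x)$ or $t+t'\ge N$. This follows by looking at their $2\times2$ minors.

\begin{lem}\label{tensor}
In case {\rm(T)} there are an index $i$ and a morphism $\phi:\P^1\to\P(M)$ of degree $t\ge1$ such that $\phi(\ba)=F^iP_\alpha$ for more than $3qt/4$ roots $\alpha\in S$.
\end{lem}

\begin{proof}
We have $V/\bW=(M_{I_0}/W_0)\otimes\bigotimes_{i\in I}M_i$. By \eqref{pure} each $\Phi(\ba)$ is a decomposable tensor. Decomposable tensors are defined by quadrics and $2D<N$, so $\Phi$ is decomposable. Its factors give morphisms $\phi_i:\P^1\to\P(M_i)$ for $i\in I$, with
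$$\phi_i(\ba)=F^iP_\alpha\quad(\alpha\in S),\qquad \sum_{i\in I}\deg\phi_i\le D<N/2.$$
They are nonconstant because $N\ge2$. If $i,i+1\in I$, then $2\deg\phi_i+\deg\phi_{i+1}<N$, and so $\phi_{i+1}=F\phi_i$.

The set $I$ consists of $m/d$ runs of $d-1$ consecutive indices. Number them cyclically. Let $\psi_j$ be the first map of the $j$th run and $t_j$ its degree. Then
$$(2^d-2)\sum_jt_j<N.$$
If $\psi_{j+1}\ne F^d\psi_j$, then $2^dt_j+t_{j+1}\ge N$. Two such indices $j$ would give $2N\le(2^d+1)\sum t_j<3N/2$. So there is at most one, and after renumbering $t_j=2^{dj}t_0$ for $0\le j<m/d$. Since $d\ge3$ and $q\ge8$,
$$N>\frac{2^d-2}{2^d-1}(q-1)t_0\ge\frac67(q-1)t_0\ge\frac34qt_0.$$
Take $\phi=\psi_0$.
\end{proof}

\section{Spin representations}\label{sSpin}

Assume that we are in case (S). An {\sl interpolant of index $i$} is a nonzero polynomial vector $\psi$ in $M_i$ such that $\psi(\ba)$ lies in the one-dimensional space $F^iP_\alpha$ for all $\alpha\in S$. Let $\delta_i$ be the least degree of such a $\psi$, and put $\delta=\min\delta_i$.

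Choose an interpolant of degree $\delta$, say of index $i_0$. Write it as $h\phi$, where $h\in k[x]$ and the coordinates of $\phi$ are coprime. By minimality, $h$ is, up to a constant, the product of the $x-\ba$ over those $\alpha$ for which $\phi(\ba)\notin F^{i_0}P_\alpha$. We may assume that $\phi$ is nonconstant. Indeed, otherwise $\delta\ge N-1$, and there is an interpolant of degree $N-1$ with $\phi$ linear. Then
\begin{equation}\label{sep}
\phi\text{ is not proportional to }F\psi\text{ for any polynomial vector }\psi.
\end{equation}
For if it were, we could take $\psi$ with coprime coordinates, and $h\psi$ would be an interpolant of index $i_0-1$ and of smaller degree.

Let $\OO$ be the structure sheaf of $\P^1_k$. Let $\MM_i\subset M_i\otimes\OO$ be the sheaf of sections whose value at $\ba$ lies in $\ell_{\alpha,i}$ for each $\alpha\in S$, and put $\MM=\bigoplus\MM_i$. From now on a {\sl section} means a nonzero polynomial vector satisfying these conditions. A section of degree $e$ defines a map $\OO(-e)\to\MM$.

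The symplectic form gives a perfect pairing $\MM_i\times\MM_i\to\OO(-N)$. For $\L_2(q)$ it follows that $\MM_i\cong\OO(-\delta_i)\oplus\OO(\delta_i-N)$ with $\delta_i\le N/2$, and we put $\Delta=\sum\delta_i$. For $\Sz(q)$ it follows that
$$\MM_i\cong\OO(-a_i)\oplus\OO(-b_i)\oplus\OO(b_i-N)\oplus\OO(a_i-N),\qquad a_i\le b_i\le N/2,$$
and we put $\Delta=\sum(a_i+b_i)$. In both cases every subsheaf of $\MM$ of rank $r$ has degree at most $-\Delta$.

For $\Sz(q)$ let $\sigma_i,\sigma_i'$ be sections generating the first two summands. They are orthogonal if $a_i+b_i<N$. Otherwise all four degrees are equal, and we choose them to be orthogonal. Then $\tau(\sigma_i\wedge\sigma_i')$ is an interpolant of index $i+(m+1)/2$ and of degree at most $a_i+b_i$. So in both cases
\begin{equation}\label{sum}
\sum_i\delta_i\le\Delta.
\end{equation}
We also write $Q$ for the orthogonal sum of the forms $Q$ on the $M_i$.

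\begin{lem}\label{bundle}
There is a Lagrangian subsheaf $\NN\subset\MM$ of rank $r$ and degree at least $-2D-N$ on which $Q$ takes only square values. If $r$ is even, its saturation in $\Sigma'\otimes\OO$ contains the image $v'$ of $v$, and has fibre $(\ell_\alpha\cap v'^\perp)+kv'$ at $\ba$.
\end{lem}

\begin{proof}
Clifford multiplication by $v$ embeds $V/\bW$ in the other half-spin module. The vector $v\Phi(\ba)$ is the pure spinor of $L'_\alpha=(L_\alpha\cap v^\perp)+kv$. Pure spinors are defined by quadrics and $2D<N$, so $v\Phi$ defines a morphism of degree at most $D$ from $\P^1$ to the spinor variety. The tautological bundle of that variety has determinant $\OO(-2)$. Its pullback is thus a totally singular subbundle $\LL\subset\Sigma\otimes\OO$ of rank $r+1$ and degree at least $-2D$. It contains $v$ and has fibre $L'_\alpha$ at $\ba$.

Requiring the value at each $\ba$ to lie in $L_\alpha$ defines a subsheaf of $\LL$ of colength $N$. The pairing with $z$ is a nonzero map from this subsheaf to $\OO$. Its kernel has rank $r$ and degree at least $-2D-N$. It injects into $\Sigma'\otimes\OO$, because $z$ is nonsingular. Let $\NN$ be its image. On $z^\perp$ the quadratic form of $\Sigma$ and the pullback of $Q$ have the same polarization, so they differ by the square of a linear form. Hence $Q$ takes square values on $\NN$. The last assertion follows from $v\in z^\perp$.
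\end{proof}

Let $\eps$ be the minimum of $N/2$ and of the degrees of the sections of $\MM$ not lying in $\NN\otimes k(x)$.

\begin{lem}\label{ineq}
We have $\Delta<N+2\eps$ and $\eps\le\delta$.
\end{lem}

\begin{proof}
By Lemma \ref{bundle}, $\Delta\le2D+N<2N$. Let $\sigma$ be a section of degree $e$ outside $\NN\otimes k(x)$. Pairing with $\sigma$ is a nonzero map $\NN\to\OO(e-N)$, whose kernel has degree at least $-2D-e$. Together with $\sigma$, this kernel spans a subsheaf of rank $r$ and degree at least $-2D-2e$. So $\Delta\le2D+2e<N+2e$. This proves the first inequality.

For the second it suffices to find a section of degree at most $\delta$ on which $Q$ is not a square. If $Q(\phi)$ is not a square, take $h\phi$. For $\L_2(q)$ this is always the case, by \eqref{sep}. Otherwise $H=\Sz(q)$, and Lemma \ref{suz}(a) gives $\phi=\tau\Lambda$ for a line $\Lambda$ of Pl\"ucker degree $\deg\phi$. By \eqref{sep}, $\Lambda$ is not in the image of $\tau$. Now $\Lambda$ is spanned by two polynomial vectors of degree at most $\deg\phi$, and by Lemma \ref{suz}(a) the value of $Q$ on one of them is not a square. Its product with $h$ is a section of $\MM_j$, where $j=i_0-(m+1)/2$.
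\end{proof}

\begin{lem}\label{spin}
In case {\rm(S)} with $m\ge5$, the conclusion of Lemma \ref{tensor} holds.
\end{lem}

\begin{proof}
We show that the $\phi$ chosen above works. Count indices from $i_0$, so that $\delta_0=\delta$. Put $t=\deg\phi\le\delta$ and $R=N-\delta$. At least $R$ of the $\ba$ are not roots of $h$, so it is enough to prove $R>3qt/4$.

Let $1\le i<m$, and let $\psi$ be an interpolant of index $i$ and degree $\delta_i$. By \eqref{sep}, $F^{m-i}\psi$ is not proportional to $h\phi$. Hence $2^{m-i}\delta_i+\delta\ge N$, that is, $\delta_i\ge2^iR/q$. By \eqref{sum} and Lemma \ref{ineq} we have $\delta_1+\dots+\delta_{m-1}<R+2\delta$. Subtracting the lower bounds for the later terms gives
\begin{align}
\delta_1+\delta_2-2\delta&<8R/q\le R/4,\label{two}\\
\delta_1+\delta_2+\delta_3-2\delta&<16R/q\le R/2.\label{three}
\end{align}
In particular $t,\delta_1,\delta_2,\delta_3$ are all less than $R/2$.

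Now compare $\psi$ with $hF^i\phi$. The latter has degree $\delta+(2^i-1)t$, which is minimal among the interpolants proportional to it. So
$$\delta_i=\delta+(2^i-1)t\qquad\text{or}\qquad\delta_i\ge R-(2^i-1)t.$$
For $i=1$ the second alternative is impossible. So $\delta_1=\delta+t$, and \eqref{two} gives $t<R/4$. For $i=2$ the second alternative would make the left side of \eqref{three} at least $R-2t>R/2$. So $\delta_2=\delta+3t$, and \eqref{two} gives $t<R/16$. This excludes the second alternative for $i=3$, so $\delta_3=\delta+7t$. Now \eqref{three} gives $12t<16R/q$, as required.
\end{proof}

\section{The group $\Sz(8)$}\label{sSz}

In case (S) the only group with $m<5$ is $\Sz(8)$. It needs a finer count.

\begin{lem}\label{sz8}
Case {\rm(S)} does not occur for $H=\Sz(8)$.
\end{lem}

\begin{proof}
We keep the notation of \S\ref{sSpin}, with indices in $\Z/3$, and contradict the inequality $\Delta-2\eps<N$. For fixed $i$ the lines $\ell_{\alpha,i}=\tau F^{i+1}P_\alpha$ are disjoint, so $a_i\ge1$. Since $\Delta<2N$, this gives $N\ge4$.

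{\bf Step 1.} Let $\Lambda_i$ be the line spanned by $\sigma_i$ and $\sigma_i'$ over $k(x)$, and put $p_i=a_i+b_i\le N$. Then $p_i=t_i+c_i$, where $t_i$ is the Pl\"ucker degree of $\Lambda_i$ and
$$c_i=\sum_{\alpha\in S}\dim\,\Lambda_i(\ba)/(\Lambda_i(\ba)\cap\ell_{\alpha,i}).$$
We claim that
\begin{equation}\label{cubic}
3t_i+c_i\ge N.
\end{equation}
If $t_i>0$, then by Lemma \ref{suz}(b) some cubic equation of the absolute lines is nonzero on $\Lambda_i$, and it vanishes at $N-c_i$ points or more. If $t_i=0$, then either $\Lambda_i$ differs from all the $\ell_{\alpha,i}$ or it is disjoint from $N-1$ of them. In both cases $c_i\ge N$.

{\bf Step 2. We have $\eps\le b_i$ for all $i$.} Suppose $b_i<\eps$. Then $p_i<N$ and $\Lambda_i\subset\NN\otimes k(x)$. By Lemma \ref{bundle}, $\Lambda_i$ is orthogonal to $v'$, so it contains the component $v_i\in M_i$ of $v'$. If $v_i\ne0$, then $c_i\ge N-1$, and \eqref{cubic} forces $p_i\ge N$. So $v_i=0$, and the description of the fibres in Lemma \ref{bundle} gives $c_i=0$. As $Q$ takes square values on $\Lambda_i$, we have $\Lambda_i=\tau\psi$ with $\psi$ an interpolant of degree $p_i/2$. Then $\eps\le\delta\le p_i/2\le b_i$, a contradiction.

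{\bf Step 3.} Write $\sigma_i=h_i\sigma$, where $\sigma$ has coprime coordinates. Put $c=\deg h_i$ and $t=\deg\sigma$. We claim that
\begin{equation}\label{c3t}
\eps\le c+3t\le3a_i.
\end{equation}
This is clear if $Q(\sigma)$ is not a square. Otherwise $\sigma=\tau\Lambda$ for a line $\Lambda$ of degree $t$. Here $t>0$, since $t=0$ would give $c\ge N-1>N/2$. By Lemma \ref{suz}(b), $F\sigma=\tau^3\Lambda$ does not lie on $\Lambda$. So contracting the Pl\"ucker vector of $\Lambda$ with $\langle\,\cdot\,,F\sigma\rangle$ gives a nonzero polynomial vector $\psi$ of degree at most $3t$. If $h_i(\ba)\ne0$, then $F^{i+1}P_\alpha$ lies on $\Lambda(\ba)$ and is orthogonal to $F\sigma(\ba)\in\ell_{\alpha,i+1}$. Hence $h_i\psi$ is an interpolant, and \eqref{c3t} follows from $\eps\le\delta$.

{\bf Step 4.} Call the index $i$ {\sl doubling} if $\sigma_i$ is proportional to $F\sigma_{i-1}$, and {\sl flat} if $\Lambda_i=F\Lambda_{i-1}$. Note that $F$ takes sections of $\MM_{i-1}$ to sections of $\MM_i$, and that the degrees of two non-orthogonal sections add up to at least $N$. We obtain four rules.
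\begin{enumerate}
\item[(a)] If $i$ is doubling, then $a_{i-1}=c+t$ and $a_i=c+2t$, with $c,t$ attached to $\sigma_{i-1}$ as in Step 3. So $a_{i-1}\le a_i\le2a_{i-1}$ and $\eps\le a_{i-1}+a_i$.
\item[(b)] If $i$ is not doubling, then $b_i\le2a_{i-1}$.
\item[(c)] If $i$ is not flat, then $2b_{i-1}+b_i\ge N$.
\item[(d)] If $i$ is neither, then $a_i+2b_{i-1}\ge N$ or $2a_{i-1}+b_i\ge N$.
\end{enumerate}
For (d), observe that otherwise the independent vectors $\sigma_i$ and $F\sigma_{i-1}$ would lie in both of the Lagrangians $\Lambda_i$ and $F\Lambda_{i-1}$.

{\bf Step 5. Suppose some index, say $1$, is flat.} By \eqref{cubic}, $p_1=2t_0+c_0\ge2N/3$. The index $0$ is not flat. Otherwise $p_1=4t_2+c_2\ge N+t_2$, which forces $t_2=0$ and $\Delta=3N$.

If $0$ is doubling, then $2\eps\le a_2+a_0+\min(b_2,b_0)$. By (c) we get $\Delta-2\eps\ge p_1+\max(b_2,b_0)\ge N$.

If $0$ is not doubling, we have $b_0,b_2\ge\eps$, $a_0\ge\eps/3$ and $a_2\ge\eps/2$. Either alternative of (d) then gives $p_0+p_2\ge N/2+5\eps/3$. Hence $\Delta-2\eps\ge7N/6-\eps/3\ge N$.

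{\bf Step 6. Suppose no index is flat.} Put $A=a_0+a_1+a_2$. Rule (c) gives $b_0+b_1+b_2\ge N$. Step 2 gives $A+b_i\le\Delta-2\eps<N$ for every $i$.

If two indices are doubling, then $A=3c+7t$ with $\eps\le c+3t$. So $A\ge2\eps$ and $\Delta-2\eps\ge N$.

If no index is doubling, let $a_0$ be the smallest $a_i$. Then $a_1\le b_1\le2a_0$. So $a_2+2b_1\le A+b_1<N$ and $2a_1+b_2\le A+b_2<N$, contrary to (d).

Finally let $0$ be the only doubling index. Then
$$a_2\le a_0\le2a_2,\qquad\eps\le a_0+a_2,\qquad\eps\le b_2\le2a_1.$$
We have $2a_1+b_2\le a_1+b_1+b_2\le\Delta-2\eps<N$. So (d) for $i=2$ gives $a_2+2b_1\ge N$. Now apply (d) for $i=1$. If $a_1+2b_0\ge N$, then
$$\Delta\ge N+(a_0+a_2/2)+a_1/2+b_2\ge N+3\eps/4+\eps/4+\eps,$$
which is false. If $2a_0+b_1\ge N$, then $a_0>a_1+a_2$, and hence $a_2>a_1$. So $A>4a_1\ge2b_2$, and (c) gives $A+b_0>N$, which is also false.
\end{proof}

\section{Proofs of the main results}\label{sEnd}

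\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Replace $K$ by the fixed field of the given subgroup $H$, so that $\Gal(f)=H$. By Hilbert's irreducibility theorem, $f$ has a specialization over a number field with the same group. The $\ell$-adic images of the specialized jacobian are subgroups of those of $J$. So we may assume that $K$ is a number field.

Suppose $\G=\GSp_{2g}$. Then the algebraic monodromy group is $\GSp_{2g}$ for every $\ell$, by the independence of its rank of $\ell$ and the Borel--de Siebenthal argument used in \cite{Z4}. The Galois images are open in it by \cite{Bogomolov}.

Suppose $\G\ne\GSp_{2g}$, and fix any embedding $\bar K\subset\bar\Q_2$. By Theorem \ref{small} and Lemmas \ref{tensor}, \ref{spin} and \ref{sz8}, there is a morphism $\phi$ of degree $t\ge 1$ with $\phi(\ba)=F^iP_\alpha$ for all $\alpha$ in a set $S'\subset S$ of more than $3qt/4$ roots. By Lemma \ref{curve}, $H=\L_2(q)$ and $t=1$. Then $r=m$, and each of (T) and (S) implies that $m$ is not a power of $2$. This proves Theorem \ref{A}.

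Since $t=1$, the map $\phi$ preserves cross-ratios. This gives condition (b) of Theorem \ref{B}.

For (a), let $\F_{2^e}$ be the residue field of $K$ at the chosen place, and let $\gamma$ be a Frobenius element there. It permutes the roots through $H$, so it preserves the cross-ratios of the $P_\alpha$. Take four roots in $S'\cap\gamma^{-1}S'$. By (b), their cross-ratio and its image under $\gamma$ have the same reduction, which therefore lies in $\F_{2^e}\cap\F_q$. The set $S'\cap\gamma^{-1}S'$ has at least $q/2+1$ elements. Fixing three of them and varying the fourth, we see that $\F_{2^e}\cap\F_q$ has at least $q/2>\sqrt q$ elements. So it is $\F_q$, and $m$ divides $e$. If this holds at every prime above $2$, then $m$ divides $[K:\Q]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By \cite[Theorem 5.5]{Z5} we may assume that $\Gal(f)$ is doubly transitive, after moving a rational root to infinity if necessary. The possible groups are listed in \cite[Theorem 5.7]{Z5}. Apart from the three Steinberg series, they are covered by \cite[Theorem 2.6]{Z4}, except for $\L_2(11)$ with $g=5$ and the groups containing $\L_4(3)$ with $g=19$. In these two cases $g$ is odd and $\End(J)=\Z$, so the monodromy is maximal by \cite{SerreV}.

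By Theorem \ref{A} there remain the groups of degree $2^m+1$ containing $\L_2(2^m)$, with $m$ not a power of $2$. They are triply transitive. So they either contain the alternating group, a case already covered, or lie in $\mathrm{P\Gamma L}_2(\F_{2^m})$. In the latter case $[K':\Q]$ divides $m$, and condition (a) of Theorem \ref{B} forces equality.
\end{proof}

\begin{ex}\label{mumford}
The hyperelliptic genus $4$ family $C_{7,t}$ over $\Q(t)$ of \cite{BHPS} is a Shimura family of Mumford's type \cite{Mumford}, attached to the triangle group $(2,3,7)$. It has a rational Weierstrass point, so it can be written $y^2=f_t(x)$ with $\deg f_t=9$. Up to sign, its monodromy group is the norm one group of a maximal order in a quaternion algebra over $\Q(\zeta_7)^+$ that is split at all finite places. This group acts through the tensor product of its three conjugate two-dimensional representations.

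The prime $2$ is inert in $\Q(\zeta_7)^+$. So by strong approximation the geometric monodromy on $J[2]$ is $\L_2(8)$, acting on its Steinberg module. By Hilbert's irreducibility theorem, $\Gal(f_t)$ contains $\L_2(8)$ for infinitely many $t\in\Q$. The Mumford--Tate groups of these jacobians are smaller than $\GSp_8$, so their monodromy is not maximal.
\end{ex}

\begin{thebibliography}{99}
\bibitem{Bogomolov} F. Bogomolov, Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques, C. R. Acad. Sci. Paris 290 (1980), 701--703.
\bibitem{BHPS} T. Bouchet, J. Hanselman, A. Pieper, S. Schiavone, Mumford-type Shimura curves contained in the Torelli locus, arXiv:2510.00093.
\bibitem{CM} A. Cadoret, B. Moonen, Integral and adelic aspects of the Mumford--Tate conjecture, J. Inst. Math. Jussieu 19 (2020), 869--890.
\bibitem{Coleman} R. Coleman, Hodge--Tate periods and $p$-adic abelian integrals, Invent. Math. 78 (1984), 351--379.
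\bibitem{Faltings} G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, Invent. Math. 73 (1983), 349--366.
\bibitem{Fontaine} J.-M. Fontaine, Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux, Invent. Math. 65 (1982), 379--409.
\bibitem{Larsen} M. Larsen, Maximality of Galois actions for compatible systems, Duke Math. J. 80 (1995), 601--630.
\bibitem{Mumford} D. Mumford, A note of Shimura's paper ``Discontinuous groups and abelian varieties'', Math. Ann. 181 (1969), 345--351.
\bibitem{Pink} R. Pink, $\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture, J. reine angew. Math. 495 (1998), 187--237.
\bibitem{SerreHT} J.-P. Serre, Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate, Ast\'erisque 65 (1979), 155--188.
\bibitem{SerreV} J.-P. Serre, R\'esum\'e des cours de 1985--1986, and Lettre \`a Marie-France Vign\'eras, \OE uvres IV, nos. 136--137, Springer, 2000.
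\bibitem{SerreP} J.-P. Serre, Exemples de plongements des groupes $\mathrm{PSL}_2(\F_p)$ dans des groupes de Lie simples, Invent. Math. 124 (1996), 525--562.
\bibitem{Steinberg} R. Steinberg, Representations of algebraic groups, Nagoya Math. J. 22 (1963), 33--56.
\bibitem{Tate} J. Tate, $p$-divisible groups, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.
\bibitem{Tits} J. Tits, Ovo\"\i des et groupes de Suzuki, Arch. Math. 13 (1962), 187--198.
\bibitem{Z1} Yu. G. Zarhin, Hyperelliptic jacobians and modular representations, Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001, 473--490; arXiv:math/0003002.
\bibitem{Z2} Yu. G. Zarhin, Hyperelliptic jacobians and simple groups $\U_3(2^m)$, Proc. Amer. Math. Soc. 131 (2003), 95--102.
\bibitem{Z3} Yu. G. Zarhin, Hyperelliptic jacobians without complex multiplication and Steinberg representations in positive characteristic, arXiv:math/0301177.
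\bibitem{Z4} Yu. G. Zarhin, Very simple $2$-adic representations and hyperelliptic jacobians, Moscow Math. J. 2 (2002), 403--431; arXiv:math/0109014.
\bibitem{Z5} Yu. G. Zarhin, Very simple representations: variations on a theme of Clifford, Progress in Galois theory, Springer, 2005, 151--168; arXiv:math/0209083.
\end{thebibliography}

\end{document}
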